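\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumptions}[theorem]{Assumptions}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bPhi}{\boldsymbol{\Phi}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title{A short existence proof for a Cahn--Hilliard--Brinkman model for tumour growth with chemotaxis}
\author{Claude}
\date{Autonomous unpublished manuscript}
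\maketitle

\begin{abstract}
Ebenbeck and Garcke constructed global weak solutions of a Cahn--Hilliard--Brinkman system with chemotaxis, a solution dependent volume source and a traction-free boundary. We give a short proof of their theorem, with the same hypotheses and conclusions. The forces and the convection terms in the system are values of a single trilinear form. One elementary inequality for this form bounds the pressure, closes the energy estimate and identifies the limits of all cubic terms. The proof needs no regularity theory for the Stokes system and no boundary value problem for the divergence.
\end{abstract}

\noindent{\bf AMS-Classification:} 35K35, 35Q92, 35D30, 76D07, 92C50

\section{Introduction}
A growing tumour consumes nutrient and sets the surrounding tissue in motion. Ebenbeck and Garcke \cite{EG} describe this process by a Cahn--Hilliard equation for a phase field $\varphi$ with chemical potential $\mu$, a diffusion equation for a nutrient $\sigma$, and Brinkman's law for the velocity $\bv$ and the pressure $p$. A derivation of such models can be found in \cite{EGN}. Let $\Omega\subset\R^d$, $d\in\{2,3\}$, be a bounded domain and let $T>0$. The equations in $Q=\Omega\times(0,T)$ are
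\begin{subequations}\label{model}
\begin{align}
\Div\bv&=\Gamma_{\bv}(\varphi,\sigma),\\
-\Div\bT(\bv,p)+\nu\bv&=\mu\nabla\varphi+N_\sigma\nabla\sigma,\\
\partial_t\varphi+\Div(\varphi\bv)&=\Div(m(\varphi)\nabla\mu)+\Gamma_\varphi(\varphi,\sigma,\mu),\\
\mu&=\epsilon^{-1}\psi'(\varphi)-\epsilon\Delta\varphi-\chi_\varphi\sigma,\\
\partial_t\sigma+\Div(\sigma\bv)&=\Div(n(\varphi)\nabla N_\sigma)-\Gamma_\sigma(\varphi,\sigma,\mu).
\end{align}
\end{subequations}
Here, with $D\bv=\frac12(\nabla\bv+\nabla\bv^\top)$,
\[
\bT(\bv,p)=2\eta(\varphi)D\bv+\lambda(\varphi)(\Div\bv)\mathbf I-p\mathbf I,
\qquad N_\sigma=\chi_\sigma\sigma+\chi_\varphi(1-\varphi).
\]
Writing $\bn$ for the outer unit normal, the boundary and initial conditions are
\begin{subequations}\label{bc}
\begin{gather}
\partial_\bn\varphi=\partial_\bn\mu=0,\quad
n(\varphi)\chi_\sigma\partial_\bn\sigma=b(\sigma_\infty-\sigma),\quad
\bT(\bv,p)\bn=\mathbf 0\quad\text{on }\partial\Omega\times(0,T),\\
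\varphi(0)=\varphi_0,\quad\sigma(0)=\sigma_0\quad\text{in }\Omega.
\end{gather}
\end{subequations}
The associated free energy is
\begin{equation}\label{energy}
E(\varphi,\sigma)=\int_\Omega\Big(\frac\epsilon2|\nabla\varphi|^2+\frac1\epsilon\psi(\varphi)+\frac{\chi_\sigma}{2}\sigma^2+\chi_\varphi\sigma(1-\varphi)\Big)\dd x.
\end{equation}
The main theorem of \cite{EG}, restated below as Theorem \ref{main}, provides a global weak solution of \eqref{model}, \eqref{bc}. Our purpose is to prove it by simpler means.

\subsection{The method and comparison with earlier proofs}
The system contains two forces and two convection terms. In the weak formulation, all four are expressed by the trilinear form
\[
c(u,\bv,\zeta)=\int_\Omega(\nabla u\cdot\bv)\,\zeta\dd x.
\]
Lemma \ref{tri} shows that $c$ costs only half a derivative of $u$, although $\bv\cdot\bn$ need not vanish on the boundary. We build the proof on this fact.

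\begin{itemize}
\item \emph{The flow problem.} In \cite{EG}, the approximate velocity and pressure come from the $W^{2,q}$ theory of Abels and Terasawa \cite{AT} for Stokes operators with variable viscosity. The divergence equation with prescribed boundary values \cite[Sec.~III.3]{Galdi} is then solved twice. Both tools reappear in the treatment of singular potentials in \cite{CGSS}, and strong solvability of the flow problem is also used in \cite{EL}. We need only the Lax--Milgram theorem and an explicit right inverse of the divergence.

\item \emph{The energy estimate.} In \cite{EG}, the pressure is removed from the energy balance by subtracting from $\bv$ a field in $W^{1,q}$, $q>3$, with the same divergence. It is estimated afterwards by a separate argument. The same strategy is followed for Forchheimer flow in \cite{BF}. We keep the pressure. Lemma \ref{tri} shows, before any a priori bound is known, that it grows at most like the power $3/4$ of the dissipation, so it can be absorbed. The same inequality gives $p\in L^{4/3}(0,T;L^2)$. One computation covers both classes of potentials.

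\item \emph{The limit.} In \cite{EG}, the four cubic terms are treated one at a time, using strong convergence of $\nabla\varphi_k$ and of the traces of $\sigma_k$. Here they are treated together, and strong convergence of $(\varphi_k,\sigma_k)$ in $L^2(Q)$ suffices. In particular, the construction no longer depends on the $H^2$ estimate; see Remark \ref{rem}.

\item \emph{What is taken from earlier work.} The Galerkin scheme and the energy are those of \cite{EG}. The integration by parts and the norms in the proof of Lemma \ref{tri} occur in \cite[Sec.~4.7]{EG}, where they serve to bound $\Div(\sigma\bv)$ after the energy estimate. Lemma \ref{flow} is the classical saddle point argument of Brezzi \cite{Brezzi}. Controlling the work of the pressure by an $L^2$ bound is known for Darcy flow, where $p$ solves a Poisson equation \cite{GL1,GL2,JWZ}. Our use of a trilinear form is modelled on the theory of the Navier--Stokes equations \cite{Lions}. A vector notation similar to ours appears in \cite{KS}, where existence is proved for several phases and nutrients.
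\end{itemize}

\subsection{Notation and preliminaries}
In this subsection $\partial\Omega$ is assumed to be Lipschitz. Function spaces are taken over $\Omega$ unless another set is indicated. We put $\bH^1=(H^1)^d$ and abbreviate $L^r(0,T;H^1)$ to $L^r(H^1)$, and similarly for other Bochner spaces. The $L^2$ norm is $\norm{\cdot}$, the integral over $\Omega$ of a product is $(\cdot,\cdot)$, and duality pairings are written $\langle\cdot,\cdot\rangle$.

We use the theorems of Rellich and Poincar\'e, the Sobolev embeddings $H^1\subset L^6$ and $W^{1,30/13}\subset L^{10}$, and the trace and Korn inequalities (for the latter see \cite[Thm.~6.3-3]{Ciarlet})
\[
\norm{w}_{L^1(\partial\Omega)}\le C\norm{w}_{W^{1,1}},\qquad
\norm{\bv}_{\bH^1}\le C(\norm{\bv}+\norm{D\bv}).
\]
We also quote three textbook facts.
\begin{itemize}
\item[(F1)] Bounded subsets of $L^2(H^1)\cap W^{1,4/3}((H^1)^*)$ are relatively compact in $L^2(Q)$ (Aubin--Lions, \cite[Ch.~1, Thm.~5.1]{Lions}).
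\item[(F2)] A bounded sequence in $L^r(Q)$, $1<r<\infty$, that converges a.e.\ converges weakly to the same limit \cite[Ch.~1, Lemma~1.3]{Lions}.
\item[(F3)] Let $\partial\Omega$ be $C^{1,1}$. If $u\in H^1$ and $h\in L^2$ satisfy $(\nabla u,\nabla\zeta)=(h,\zeta)$ for all $\zeta\in H^1$, then $u\in H^2$ and $\norm{u}_{H^2}\le C(\norm h+\norm u)$ \cite[Ch.~2]{Grisvard}.
\end{itemize}
H\"older's inequality and $H^1\subset L^6$ show that $c$ is bounded on $H^1\times\bH^1\times H^1$ and that
\begin{equation}\label{bulk}
\norm{u}_{L^3}^2\le C\norm u\,\norm u_{H^1},\qquad
\norm{\Div(\zeta\bv)}_{L^{3/2}}\le C\norm\zeta_{H^1}\norm\bv_{\bH^1}.
\end{equation}
The trace inequality with $w=u^2$ and $w=\zeta^4$ gives
\begin{equation}\label{trace}
\norm u_{L^2(\partial\Omega)}^2\le C\norm u\,\norm u_{H^1},\qquad
\norm\zeta_{L^4(\partial\Omega)}^4\le C\norm\zeta_{L^6}^3\norm\zeta_{H^1}\le C\norm\zeta_{H^1}^4.
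\end{equation}

\begin{lemma}\label{tri}
For all $u,\zeta\in H^1$ and $\bv\in\bH^1$,
\[
|c(u,\bv,\zeta)|\le C\norm u^{1/2}\norm u_{H^1}^{1/2}\norm\bv_{\bH^1}\norm\zeta_{H^1}.
\]
\end{lemma}
\begin{proof}
By density we may assume that the functions are smooth up to the boundary. Then
\begin{align*}
|c(u,\bv,\zeta)|&=\Big|\int_{\partial\Omega}u\zeta\,\bv\cdot\bn\dd\mathcal H^{d-1}-\int_\Omega u\Div(\zeta\bv)\dd x\Big|\\
&\le\norm u_{L^2(\partial\Omega)}\norm\zeta_{L^4(\partial\Omega)}\norm\bv_{L^4(\partial\Omega)}+\norm u_{L^3}\norm{\Div(\zeta\bv)}_{L^{3/2}},
\end{align*}
and \eqref{bulk}, \eqref{trace} apply.
\end{proof}

For the second lemma, let $\nu>0$ and let $\eta\ge\eta_0>0$ and $\lambda\ge0$ be bounded continuous functions on $\R$. For measurable $\varphi\colon\Omega\to\R$ put
\[
a_\varphi(\bv,\bPhi)=(2\eta(\varphi)D\bv,D\bPhi)+(\lambda(\varphi)\Div\bv,\Div\bPhi)+\nu(\bv,\bPhi).
\]
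This form is bounded on $\bH^1$ and, by Korn's inequality, coercive, both uniformly in $\varphi$. The weak Brinkman operator is
\[
L_\varphi\colon\bH^1\times L^2\to(\bH^1)^*\times L^2,\qquad
L_\varphi(\bv,p)=\big(a_\varphi(\bv,\cdot)-(p,\Div\,\cdot\,),\ \Div\bv\big).
\]

\begin{lemma}\label{flow}
The operator $L_\varphi$ is bijective, and its inverse is bounded uniformly in $\varphi$. If $\varphi_j\to\varphi$ a.e.\ and $y_j\to y$ in $(\bH^1)^*\times L^2$, then $L_{\varphi_j}^{-1}y_j\to L_\varphi^{-1}y$.
\end{lemma}
\begin{proof}
Extend $g\in L^2$ by zero to a fixed cube containing $\Omega$, expand it there in a Fourier series $\sum_\xi g_\xi e^{i\xi\cdot x}$, and set
\[
\cR g=\frac{g_0}{d}\,x+\sum_{\xi\ne0}\frac{\xi}{i|\xi|^2}\,g_\xi e^{i\xi\cdot x}.
\]
This field is real and $\Div\cR g=g$. By Parseval's identity, $\cR\colon L^2\to\bH^1$ is bounded.

Let $y=(f,g)$. The Lax--Milgram theorem on the closed subspace $\ker\Div$ of $\bH^1$ yields $\bv\in\cR g+\ker\Div$ such that $\ell=a_\varphi(\bv,\cdot)-f$ vanishes on $\ker\Div$. Let $p\in L^2$ represent the functional $\ell\circ\cR$. As $\bPhi-\cR\Div\bPhi\in\ker\Div$, we have
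\[
\ell(\bPhi)=\ell(\cR\Div\bPhi)=(p,\Div\bPhi)\qquad\text{for all }\bPhi\in\bH^1.
\]
Thus $L_\varphi(\bv,p)=y$, and the construction gives $\norm\bv_{\bH^1}+\norm p\le C(\norm f_{(\bH^1)^*}+\norm g)$. If $L_\varphi(\bv,p)=0$, testing with $\bv$ and then with $\cR p$ shows that $\bv=\mathbf 0$ and $p=0$.

Finally, with $z=L_\varphi^{-1}y$,
\[
L_{\varphi_j}^{-1}y_j-z=L_{\varphi_j}^{-1}\big(y_j-y+(L_\varphi-L_{\varphi_j})z\big),
\]
and $(L_\varphi-L_{\varphi_j})z\to0$ by dominated convergence.
\end{proof}

\section{Main result}
The hypotheses and the notion of solution are those of \cite{EG}.

\begin{assumptions}\label{ass}
All constants $R_i$ below are positive.
\begin{itemize}
\item[(A1)] $\epsilon,\chi_\sigma,\nu>0$ and $\chi_\varphi,b\ge0$.
\item[(A2)] $m,n\in C^0(\R)$ satisfy $0<m_0\le m\le m_1$ and $0<n_0\le n\le n_1$.
\item[(A3)] $\eta,\lambda\in C^2(\R)$ have bounded first derivatives, $0<\eta_0\le\eta\le\eta_1$ and $0\le\lambda\le\lambda_0$.
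\item[(A4)] For $i\in\{\varphi,\sigma\}$ we have $\Gamma_i=\Lambda_i(\varphi,\sigma)-\theta_i(\varphi,\sigma)\mu$, where $\Lambda_i,\theta_i\in C^0(\R^2)$ and
\[
|\Lambda_i|\le R_0(1+|\varphi|+|\sigma|),\qquad|\theta_i|\le R_0,\qquad\theta_\varphi\ge0.
\]
\item[(A5)] $\Gamma_\bv\in C^1(\R^2)$ and $|\Gamma_\bv|\le\gamma_0$.
\item[(A6)] $\psi\in C^2(\R)$ is non-negative, $\psi(s)\ge R_1s^2-R_2$, and $\epsilon^{-1}>2\chi_\varphi^2/(\chi_\sigma R_1)$. In addition, one of two alternatives holds:
\begin{enumerate}
\item $\psi(s)\le R_3(1+s^2)$, $|\psi'(s)|\le R_4(1+|s|)$ and $|\psi''(s)|\le R_4$;
\item $\theta_\varphi\ge R_5$ and $|\psi''(s)|\le R_6(1+|s|^q)$ for some $q\in[0,4)$.
\end{enumerate}
\item[(A7)] $\varphi_0\in H^1$, $\sigma_0\in L^2$ and $\sigma_\infty\in L^2(L^2(\partial\Omega))$.
\end{itemize}
\end{assumptions}
Setting $q=0$ in the first alternative, we have in both cases
\begin{equation}\label{growth}
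|\psi'(s)|\le C(1+|s|^{q+1}),\qquad q+1<5.
\end{equation}

\begin{definition}\label{def}
A weak solution of \eqref{model}, \eqref{bc} consists of functions
\begin{gather*}
\varphi\in L^\infty(H^1)\cap L^2(H^2)\cap W^{1,2}((H^1)^*),\qquad
\sigma\in L^\infty(L^2)\cap L^2(H^1)\cap W^{1,4/3}((H^1)^*),\\
\mu\in L^2(H^1),\qquad\bv\in L^2(\bH^1),\qquad p\in L^{4/3}(L^2)
\end{gather*}
with $\Div\bv=\Gamma_\bv$ a.e.\ in $Q$, $\varphi(0)=\varphi_0$ a.e.\ in $\Omega$ and $\sigma(0)=\sigma_0$ in $(H^1)^*$, such that
\begin{subequations}\label{weak}
\begin{align}
(\bT(\bv,p),\nabla\bPhi)+\nu(\bv,\bPhi)&=(\mu\nabla\varphi+N_\sigma\nabla\sigma,\bPhi),\\
\langle\partial_t\varphi,\zeta\rangle+(m(\varphi)\nabla\mu,\nabla\zeta)&=(\Gamma_\varphi-\nabla\varphi\cdot\bv-\varphi\Gamma_\bv,\zeta),\\
(\mu,\zeta)&=\epsilon(\nabla\varphi,\nabla\zeta)+(\epsilon^{-1}\psi'(\varphi)-\chi_\varphi\sigma,\zeta),\\
\langle\partial_t\sigma,\zeta\rangle+(n(\varphi)\nabla N_\sigma,\nabla\zeta)&=-(\Gamma_\sigma+\nabla\sigma\cdot\bv+\sigma\Gamma_\bv,\zeta)+b(\sigma_\infty-\sigma,\zeta)_{L^2(\partial\Omega)}
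\end{align}
\end{subequations}
for a.e.\ $t\in(0,T)$ and all $\bPhi\in\bH^1$, $\zeta\in H^1$.
\end{definition}

\begin{theorem}[Ebenbeck--Garcke]\label{main}
Suppose that the bounded domain $\Omega\subset\R^d$, $d\in\{2,3\}$, is of class $C^{1,1}$ and that Assumptions \ref{ass} hold. Then \eqref{model}, \eqref{bc} has a weak solution satisfying
\begin{multline}\label{est1}
\norm\varphi_{L^\infty(H^1)\cap L^2(H^2)\cap W^{1,2}((H^1)^*)}
+\norm\sigma_{L^\infty(L^2)\cap L^2(H^1)\cap W^{1,4/3}((H^1)^*)}\\
+\norm\mu_{L^2(H^1)}+\norm\bv_{L^2(\bH^1)}+\norm p_{L^{4/3}(L^2)}\le C
\end{multline}
and
\begin{equation}\label{est2}
b^{1/2}\norm\sigma_{L^2(L^2(\partial\Omega))}+\norm{\Div(\varphi\bv)}_{L^2(L^{3/2})}+\norm{\Div(\sigma\bv)}_{L^{4/3}((H^1)^*)}\le C,
\end{equation}
where $C$ depends only on $\Omega$, $T$ and the parameters and data in Assumptions \ref{ass}.
\end{theorem}

\section{Galerkin approximation}
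We collect the states, their potentials and the test functions in pairs,
\[
U=(\varphi,\sigma),\qquad M=(\mu,N_\sigma),\qquad Z=(\zeta_1,\zeta_2),
\]
and write $c(U,\bv,Z)=c(\varphi,\bv,\zeta_1)+c(\sigma,\bv,\zeta_2)$. The coefficients
\[
B(U)=\operatorname{diag}(m(\varphi),n(\varphi)),\quad
\theta(U)=(\theta_\varphi,-\theta_\sigma),\quad
\Lambda(U)=(\Lambda_\varphi,-\Lambda_\sigma)-\Gamma_\bv U
\]
are continuous, the first two are bounded, and $|\Lambda(U)|\le C(1+|U|)$. Define
\begin{align*}
\langle E'(U),Z\rangle&=\epsilon(\nabla\varphi,\nabla\zeta_1)+(\epsilon^{-1}\psi'(\varphi)-\chi_\varphi\sigma,\zeta_1)+(\chi_\sigma\sigma+\chi_\varphi(1-\varphi),\zeta_2),\\
\langle F(U,M,\bv),Z\rangle&=-(B(U)\nabla M,\nabla Z)-c(U,\bv,Z)\\
&\qquad+(\Lambda(U)-\theta(U)\mu,Z)+b(\sigma_\infty-\sigma,\zeta_2)_{L^2(\partial\Omega)}.
\end{align*}
Then \eqref{weak} and the constraint $\Div\bv=\Gamma_\bv$ take the form
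\begin{equation}\label{short}
M=E'(U),\qquad L_\varphi(\bv,p)=\big(c(U,\cdot,M),\Gamma_\bv(U)\big),\qquad\partial_tU=F(U,M,\bv).
\end{equation}

Let $w_1,w_2,\dots\in H^1$ be an orthonormal basis of $L^2$ consisting of eigenfunctions of the Neumann Laplacian, with $w_1$ constant. It is also an orthogonal basis of $H^1$. Hence the $L^2$ projection $P_k$ onto $V_k=\operatorname{span}\{w_1,\dots,w_k\}$ has norm one in both spaces. We look for $U_k=(\varphi_k,\sigma_k)$ and $M_k$ with values in $V_k^2$, and $(\bv_k,p_k)$ with values in $\bH^1\times L^2$, such that $U_k(0)=(P_k\varphi_0,P_k\sigma_0)$ and, for all $Z\in V_k^2$,
\begin{subequations}\label{gal}
\begin{align}
(M_k,Z)&=\langle E'(U_k),Z\rangle,\label{galM}\\
L_{\varphi_k}(\bv_k,p_k)&=\big(c(U_k,\cdot,M_k),\Gamma_\bv(U_k)\big),\label{galv}\\
(\partial_tU_k,Z)&=\langle F(U_k,M_k,\bv_k),Z\rangle.\label{galU}
\end{align}
\end{subequations}
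We call the first component of $M_k$ again $\mu_k$. Since $V_k$ contains the constants, the second one equals $\chi_\sigma\sigma_k+\chi_\varphi(1-\varphi_k)$.

A convergent sequence in $V_k$ converges in $H^1$ and a.e., and is dominated by a multiple of $|w_1|+\dots+|w_k|\in L^6$. By \eqref{growth} and dominated convergence, $E$ is therefore $C^1$ on $V_k^2$, and \eqref{galM} defines $M_k$ as a continuous function of $U_k$. By Lemma \ref{flow}, equation \eqref{galv} does the same for $(\bv_k,p_k)$. Thus \eqref{galU} is an ordinary differential equation $U_k'=G(U_k)+h(t)$, where $G$ is continuous and $h\in L^2(0,T;V_k^2)$ comes from $\sigma_\infty$. Carath\'eodory's theorem gives an absolutely continuous local solution, which can be continued to $[0,T]$ provided it stays bounded.

\section{A priori estimates}
In this section we omit the index $k$. No constant depends on $k$ or on the interval of existence. All terms will be compared with the functions of time
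\[
X=1+\norm\varphi_{H^1}+\norm\sigma,\qquad
Y=X+\norm M_{H^1}+\norm\bv_{\bH^1},\qquad
S=\norm{\sigma_\infty}_{L^2(\partial\Omega)}.
\]
We have $1\le X\le Y$ and $S\in L^2(0,T)$. The relation $N_\sigma=\chi_\sigma\sigma+\chi_\varphi(1-\varphi)$ gives
\begin{equation}\label{XY}
\norm U+\norm{N_\sigma}\le CX,\qquad\norm U_{H^1}+\norm{N_\sigma}_{H^1}\le CY.
\end{equation}

\subsection{Estimation of the pressure}
Applying Lemmas \ref{flow} and \ref{tri} to \eqref{galv}, we obtain
\begin{equation}\label{pressure}
\norm p\le C\big(\norm U^{1/2}\norm U_{H^1}^{1/2}\norm M_{H^1}+\gamma_0\big)\le CX^{1/2}Y^{3/2}.
\end{equation}
What matters in the next step is that the exponent of $Y$ is less than two.

\subsection{Energy inequality}
By \eqref{galM} and \eqref{galU},
\[
\frac{\mathrm d}{\mathrm dt}E(U)=(M,\partial_tU)=\langle F(U,M,\bv),M\rangle.
\]
Testing \eqref{galv} with $\bv$ gives $c(U,\bv,M)=a_\varphi(\bv,\bv)-(p,\Gamma_\bv)$. Therefore
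\begin{equation}\label{identity}
\frac{\mathrm d}{\mathrm dt}E(U)+\cD=(p,\Gamma_\bv)+(\Lambda(U),M)+(\theta_\sigma\mu,N_\sigma)+b(\sigma_\infty-\sigma,N_\sigma)_{L^2(\partial\Omega)},
\end{equation}
with the dissipation
\[
\cD=(B(U)\nabla M,\nabla M)+a_\varphi(\bv,\bv)+(\theta_\varphi\mu,\mu).
\]
The first term on the right of \eqref{identity} is controlled by \eqref{pressure}. The next two are at most $CXY$ by \eqref{XY}. The boundary term is at most $C(S^2+XY)$ by \eqref{trace} and \eqref{XY}. Since $X\le Y$, it follows that
\begin{equation}\label{ineq}
\frac{\mathrm d}{\mathrm dt}E(U)+\cD\le C\big(X^{1/2}Y^{3/2}+S^2\big).
\end{equation}

We claim that, for a suitable constant $C_0$,
\begin{equation}\label{coercive}
X^2\le C(E(U)+C_0),\qquad Y^2\le C(\cD+X^2).
\end{equation}
Young's inequality and (A6) give
\[
|\chi_\varphi\sigma(1-\varphi)|\le\frac{3\chi_\sigma}{8}\sigma^2+\frac{\chi_\varphi^2}{\chi_\sigma}(\varphi^2+2)
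\le\frac{3\chi_\sigma}{8}\sigma^2+\frac{R_1}{2\epsilon}(\varphi^2+2).
\]
Inserting this and $\psi(\varphi)\ge R_1\varphi^2-R_2$ into \eqref{energy} proves the first inequality. For the second, note that $\cD$ controls $\norm{\nabla M}^2+\norm\bv_{\bH^1}^2$ and that $\norm{N_\sigma}\le CX$. Only $\norm\mu$ is left. In the first alternative of (A6), the choice $Z=(1,0)$ in \eqref{galM} gives $|(\mu,1)|\le CX$, and Poincar\'e's inequality applies. In the second alternative, $R_5\norm\mu^2\le\cD$. This proves \eqref{coercive}.

We now combine \eqref{ineq} and \eqref{coercive} with $X^{1/2}Y^{3/2}\le\kappa Y^2+C_\kappa X^2$ for small $\kappa>0$. For some $c_0>0$ this yields
\[
\frac{\mathrm d}{\mathrm dt}E(U)+c_0Y^2\le C\big(E(U)+C_0+S^2\big).
\]
The initial energy is bounded independently of $k$, because $\psi(s)\le C(1+s^6)$, $\norm{P_k\varphi_0}_{H^1}\le\norm{\varphi_0}_{H^1}$ and $\norm{P_k\sigma_0}\le\norm{\sigma_0}$. Multiplying by $e^{-Ct}$ and integrating, we conclude that
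\begin{equation}\label{central}
\sup_tX^2+\int Y^2\dd t\le C
\end{equation}
on the interval of existence. This interval is therefore $[0,T]$. Returning to \eqref{pressure}, we also get $\norm p_{L^{4/3}(L^2)}\le C$.

\subsection{Higher order estimate for the phase field}\label{secH2}
By (F3) we have $V_k\subset H^2$, and \eqref{galM} says that $-\epsilon\Delta\varphi=\mu+\chi_\varphi\sigma-\epsilon^{-1}P_k\psi'(\varphi)$ with Neumann boundary conditions. Since $\frac{13}{30}=\frac45\cdot\frac12+\frac15\cdot\frac16$, H\"older's inequality and \eqref{central} give
\[
\norm\varphi_{L^{10}}\le C\norm\varphi_{W^{1,30/13}}\le C\norm\varphi_{H^1}^{4/5}\norm\varphi_{W^{1,6}}^{1/5}\le C\norm\varphi_{H^2}^{1/5}.
\]
Hence, by (F3) and \eqref{growth},
\[
\norm\varphi_{H^2}\le C\big(Y+\norm{\psi'(\varphi)}\big)\le C\big(Y+\norm\varphi_{L^{10}}^{q+1}\big)\le C\big(Y+\norm\varphi_{H^2}^{(q+1)/5}\big).
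\]
The last exponent is less than one, so $\norm\varphi_{H^2}\le CY$.

\subsection{The convection terms and the time derivatives}
As $X$ is now bounded, Lemma \ref{tri} gives
\[
|c(\varphi,\bv,\zeta)|\le CY\norm\zeta_{H^1},\qquad|c(\sigma,\bv,\zeta)|\le CY^{3/2}\norm\zeta_{H^1}.
\]
Every other term of $\langle F(U,M,\bv),Z\rangle$ is bounded by $C(Y+S)\norm Z_{H^1}$. For $Z\in(H^1)^2$ we have $(\partial_tU,Z)=\langle F(U,M,\bv),P_kZ\rangle$. Choosing $Z=(\zeta,0)$ and $Z=(0,\zeta)$, we find
\[
\norm{\partial_t\varphi}_{(H^1)^*}\le C(Y+S),\qquad\norm{\partial_t\sigma}_{(H^1)^*}\le C(Y^{3/2}+S).
\]
By \eqref{central}, the right-hand sides are bounded in $L^2(0,T)$ and $L^{4/3}(0,T)$, respectively. Altogether, the approximate solutions satisfy \eqref{est1} uniformly in $k$.

\section{Passing to the limit}
Along a subsequence, $(\varphi_k,\sigma_k,\mu_k,\bv_k,p_k)$ converges weakly or weakly-$*$ in all the spaces in \eqref{est1}. The limit $(\varphi,\sigma,\mu,\bv,p)$ satisfies \eqref{est1} by lower semicontinuity, and $M_k\rightharpoonup M=(\mu,N_\sigma)$ in $L^2(H^1)$. By (F1) we may also assume that
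\begin{equation}\label{strong}
U_k\to U=(\varphi,\sigma)\qquad\text{in }L^2(Q)\text{ and a.e.\ in }Q.
\end{equation}
Fix $j\in\mathbb N$, $Z\in V_j^2$, $\bPhi\in\bH^1$ and $\delta\in C_c^\infty(0,T)$. For $k\ge j$, we test \eqref{galM} and \eqref{galU} with $\delta Z$ and the first component of \eqref{galv} with $\delta\bPhi$, and integrate in time.

\medskip\noindent\textbf{Step 1: The cubic terms.}
By Lemma \ref{tri} and H\"older's inequality in time,
\begin{multline*}
\int_0^T|c(U_k-U,\bv_k,Z)|+|c(U_k-U,\bPhi,M_k)|\dd t\\
\le C_{Z,\bPhi}\norm{U_k-U}_{L^2(Q)}^{1/2}\norm{U_k-U}_{L^2(H^1)}^{1/2}\big(\norm{\bv_k}_{L^2(\bH^1)}+\norm{M_k}_{L^2(H^1)}\big)\to0.
\end{multline*}
We may thus replace $U_k$ by $U$ in the first argument of $c$. Since $U\in L^2(H^1)$, the resulting integrals are bounded linear functionals of $\bv_k\in L^2(\bH^1)$ and of $M_k\in L^2(H^1)$. They converge to $\int_0^T\delta\,c(U,\bv,Z)\dd t$ and $\int_0^T\delta\,c(U,\bPhi,M)\dd t$.

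\medskip\noindent\textbf{Step 2: The remaining terms.}
The terms containing $B$, $\theta$, $\eta$ or $\lambda$ are sums of integrals $\int_Qh(U_k)\,z\,y_k$, where $h$ is bounded and continuous, $z\in L^2(Q)$ is fixed, and $y_k\rightharpoonup y$ in $L^2(Q)$. By \eqref{strong} and dominated convergence, $h(U_k)z\to h(U)z$ in $L^2(Q)$, so these integrals tend to $\int_Qh(U)\,z\,y$. For the same reason $\Div\bv_k=\Gamma_\bv(U_k)\to\Gamma_\bv(U)$ in $L^2(Q)$, whence $\Div\bv=\Gamma_\bv(U)$.

The functions $\Lambda(U_k)$ and $\psi'(\varphi_k)$ are bounded in $L^{6/5}(Q)$, the latter by \eqref{growth} and $H^1\subset L^6$. By (F2) they converge weakly to $\Lambda(U)$ and $\psi'(\varphi)$. This suffices because $\delta Z\in L^6(Q)$.

All other terms, including the time derivative, the pressure and the boundary integral, are continuous affine functionals of the unknowns. They pass to the limit by weak convergence.

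\medskip\noindent\textbf{Step 3: The equations and the initial conditions.}
Since $\delta$ is arbitrary, \eqref{short} holds when tested with $Z$ and $\bPhi$, for a.e.\ $t$. Let $Z\in\bigcup_jV_j^2$ and $\bPhi$ run through countable dense subsets of $(H^1)^2$ and $\bH^1$. For a.e.\ $t$, every term is continuous in the test function with respect to the $H^1$ norm. Hence \eqref{weak} holds for all test functions outside a single null set of times.

Evaluation at $t=0$ is a bounded linear map from $W^{1,4/3}((H^1)^*)$ to $(H^1)^*$. So $U(0)$ is the weak limit of $(P_k\varphi_0,P_k\sigma_0)$, which is $(\varphi_0,\sigma_0)$. As $\varphi\in L^2(H^1)\cap W^{1,2}((H^1)^*)\subset C^0([0,T];L^2)$, the identity $\varphi(0)=\varphi_0$ holds a.e.\ in $\Omega$.

\medskip\noindent\textbf{Step 4: The estimate \eqref{est2}.}
Its first two terms are bounded by \eqref{est1}, \eqref{trace} and \eqref{bulk}. For the third, we use $\Div(\sigma\bv)=\nabla\sigma\cdot\bv+\sigma\Gamma_\bv$ and Lemma \ref{tri} to get
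\[
\norm{\Div(\sigma\bv)}_{L^{4/3}((H^1)^*)}
\le C\norm\sigma_{L^\infty(L^2)}^{1/2}\norm\sigma_{L^2(H^1)}^{1/2}\norm\bv_{L^2(\bH^1)}+C\norm\sigma_{L^\infty(L^2)}\le C.
\]
This completes the proof of Theorem \ref{main}.\qed

\begin{remark}\label{rem}
No derivative of $\eta$, $\lambda$ or $\Gamma_\bv$ was used, so these functions need only be continuous, with the bounds on their values stated in (A3) and (A5). The $C^{1,1}$ regularity of $\partial\Omega$ and the strictness of the inequality $q<4$ were used only in Section \ref{secH2}, on which no other step relies. Hence all assertions of Theorem \ref{main}, except for the $L^2(H^2)$ regularity and bound for $\varphi$, remain true on bounded Lipschitz domains and for $q\in[0,4]$.
\end{remark}

\end{document}
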